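\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[authoryear,round]{natbib}
\usepackage{xcolor}
\usepackage[colorlinks=true,allcolors=blue!55!black]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\Atech}{\mathrm{A}}
\newcommand{\one}{\mathbf{1}}

\title{Catching Up in the Reverse Big Push:\\A Short Proof of Optimal Reorganization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A region that has replaced some of its human teams with generative AI must decide whether to rebuild them. \citet{banerjee2026} show that a planner should rebuild at full speed, automate at full speed, or do nothing, and that the inherited workforce orders these choices. Their proof verifies a Hamilton--Jacobi--Bellman equation for a value function with kinks. We give a direct proof that needs only a shift of the time variable and Fubini's theorem. Every plan is worth at most an average of plans that move at full speed to a target and stop. With increasing returns, the best target is the current workforce or one of the two extremes. The case of equality identifies every optimal path and orders the three regions. The same argument covers resident ownership without the curvature condition imposed in the original paper.
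\end{abstract}

\noindent\textbf{Keywords:} automation, increasing returns, switching costs, optimal control, most rapid approach.

\section{Introduction}

A region that has lost some of its human teams to generative AI has three obvious courses of action. It can rebuild teams as quickly as firms are able to reorganize, let the remaining teams go at the same pace, or keep the ones it has. It also has many less obvious ones, such as rebuilding slowly, stopping halfway, or automating for a while and then turning back. Because every payroll supports other firms' sales, teams have increasing returns, and first-order conditions cannot settle the choice among these plans.

\citet{banerjee2026} show that one of the three obvious courses is always best. As the inherited share of teams rises, the optimum passes from automation to inaction to recovery. This global solution of the planner's problem, their Proposition~7, is the main theorem behind their policy conclusions and the result we prove here.

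Our proof rests on one construction. Take any plan and any date. On that date, start a second economy from the original workforce, let it chase the plan at full speed, and record the workforce at which it catches up. We show that the plan is worth at most the discounted average, over starting dates, of the value of moving straight to the recorded workforce and staying there. The choice among plans thus becomes the choice of a single target. On either side of the inherited workforce, increasing returns rule out an interior best target. Three targets remain, and they are the three obvious courses.

We also obtain somewhat more than the original statement. The case of equality gives a complete list of optimal paths. The argument uses only the sign pattern of marginal surplus net of interest on switching costs, so it applies at every resident ownership share with no further restriction on curvature. Finally, we show that the transfer supporting the optimum can be justified by a single tangent-line inequality.

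\subsection{Related literature}

The model, the theorem, and the transfer are due to \citet{banerjee2026}, who build on the demand spillovers of \citet{murphy1989} and \citet{falk2026} and on staggered adjustment as in \citet{matsuyama1991}. Theirs is the only earlier proof of the theorem that we know. It checks the Hamilton--Jacobi--Bellman equation for each of three candidate values where that candidate is largest. It then establishes three pairwise crossing properties, which make the upper envelope piecewise smooth, and ends with a verification argument that treats paths resting at kinks separately. None of these steps appears here. We work from one initial state at a time and never differentiate a value function.

The closest work in method concerns most rapid approach paths. \citet{spence1975} integrate by parts to turn a payoff that is linear in the speed of adjustment into a function of the state, and our treatment of switching costs is an inequality version of their step. \citet{rapaport2004,rapaport2005} study problems of that linear kind with several competing targets, using viscosity solutions. Splitting a payoff into contributions from each level of the state is familiar from reversible investment with unbounded speed \citep{guo2008,jeon2026}. Our addition is the catching-up construction, which handles the speed limit and all reversals at once. We know of no earlier use of it.

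Two further ideas are borrowed. Splicing optimal paths, which we use to order the regions, is the device behind the monotonicity theorem of \citet{hartl1987}. The principle that maximizers of a discounted potential are perfect-foresight equilibria, which we apply with switching costs, comes from \citet{hofbauer1999}. Our proofs do not invoke any result from the papers cited above.

Section~\ref{sec:model} describes the economy, and Section~\ref{sec:static} records its stationary outcomes. Section~\ref{sec:planner} solves the planner's problem and can be read on its own. Section~\ref{sec:ownership} treats resident ownership. Lemmas are proved where they are stated, and propositions in the e-companion.

\section{Firms, demand, and local surplus}
\label{sec:model}

\subsection{Firms and demand}

We use the economy and notation of \citet{banerjee2026}. Each of a unit mass of firms either \emph{augments} (mode $\HH$), employing $\ell>0$ workers, or \emph{automates} (mode $\Atech$), employing $(1-d)\ell$ workers, where $d\in(0,1]$. Clients spend $M$ in each firm's sector and can buy a generic service at a price of one per unit of quality. A firm with quality $\lambda_j$ and cost $v_j$ per job charges $\lambda_j$, the highest price that keeps its clients, and retains the share $b_j=1-v_j/\lambda_j$ of its revenue. We take $0<b_{\Atech}<b_{\HH}<1$ and write $\kappa=b_{\HH}-b_{\Atech}$. At wage $w$, profits are
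\[
    \pi_{\HH}(M,w)=b_{\HH}M-w\ell,
    \qquad
    \pi_{\Atech}(M,w)=b_{\Atech}M-w(1-d)\ell .
\]

When a share $x$ of firms augments, the average margin is $b(x)=b_{\Atech}+\kappa x$, employment is $L(x)=\ell(1-d+dx)$, and the wage bill is $W(x)=w(L(x))L(x)$. The wage schedule $w(\cdot)$ is nonnegative, nondecreasing, and continuously differentiable. Outside clients spend $\overline M>0$. Residents own a share $\theta\in[0,1]$ of the firms and spend a share $\mu\in(0,1)$ of their income locally. Hence $M=\overline M+\mu[W+\theta(bM-W)]$, or
\begin{equation}
    M(x)=\frac{\overline M+\mu(1-\theta)W(x)}{a_0(x)},
    \qquad a_0(x)=1-\mu\theta b(x)>0.
    \label{eq:market}
\end{equation}

\subsection{Private and social returns}

A firm's gain from augmentation and the joint surplus of workers and owners are
\[
    G(x)=\kappa M(x)-d\ell\,w(L(x)),
    \qquad
    S(x)=b(x)M(x)-\int_0^{L(x)}w(n)\,dn .
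\]
We maintain the two conditions used in the original welfare analysis.

\begin{assumption}[Increasing returns]
\label{ass:returns}
$G$ is strictly increasing and $W$ is convex.
\end{assumption}

\begin{lemma}[Marginal surplus]
\label{lem:surplus}
The function $a_0S'$ is continuous and strictly increasing. In particular, $S$ is strictly convex when $\theta=0$.
\end{lemma}

\begin{proof}
Equation~\eqref{eq:market} gives $a_0M'=\mu(1-\theta)W'+\mu\theta\kappa M$. Substituting into $S'=\kappa M+bM'-d\ell w$ yields
\begin{equation}
    a_0S'=G+\mu b\,[(1-\theta)W'+\theta d\ell w].
    \label{eq:marginal}
\end{equation}
Here $G$ is continuous and strictly increasing, while $b$, $W'$, and $w$ are continuous, nonnegative, and nondecreasing.
\end{proof}

\section{Stationary deployment}
\label{sec:static}

A share $x$ is an equilibrium if $G(x)\geq0$ when $x>0$ and $G(x)\leq0$ when $x<1$. Since $G$ is strictly increasing, $x=1$ is the only equilibrium if $G(0)>0$, and $x=0$ is the only one if $G(1)<0$. The reverse big push arises in between. The next statement collects the findings of \citet[Propositions~1, 2, and~6]{banerjee2026} for that case.

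\begin{proposition}[Coexistence and ranking]
\label{prop:static}
Suppose $G(0)<0<G(1)$ and automated firms earn nonnegative profit at $x=0$. The equilibria are $0$, $1$, and one interior share, and only the first two are stable under myopic best responses. Every firm earns strictly more at $x=1$ than at $x=0$, and $x=1$ is the unique maximizer of $S$.
\end{proposition}

This ranking explains why a planner might want to rebuild teams. It does not say whether rebuilding is worth its cost, and the solution of that problem makes no use of it.

\section{Optimal reorganization and policy}
\label{sec:planner}

\subsection{The planner's problem}

Let ownership be outside the region, $\theta=0$. All we need from the economy is that $S$ is continuously differentiable and strictly convex on $[0,1]$.

Each firm can change its mode at the dates of an independent Poisson process with rate $\rho>0$. Rebuilding a team costs $F_{\HH}\geq0$ and automating costs $F_{\Atech}\geq0$. A \emph{plan} is a measurable function $u=(u_{\HH},u_{\Atech})$ from dates to $[0,1]^2$, giving the probabilities with which these two switches are made at an opportunity. From an inherited share $x_0=x$, the plan's path and expenditure are
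\begin{equation}
    \dot x_t=\rho[(1-x_t)u_{\HH}-x_tu_{\Atech}],
    \qquad
    \mathcal K_t=\rho[(1-x_t)u_{\HH}F_{\HH}+x_tu_{\Atech}F_{\Atech}].
    \label{eq:motion}
\end{equation}
At the discount rate $r>0$, the plan's payoff and the planner's value are
\[
    J(u)=\int_0^\infty e^{-rt}[S(x_t)-\mathcal K_t]\,dt,
    \qquad V(x)=\sup_u J(u).
\]
A path is optimal if some plan that attains $V(x)$ generates it.

\emph{Inaction} is the plan $u\equiv(0,0)$, with payoff $N(x)=S(x)/r$. \emph{Recovery} is $u\equiv(1,0)$, with payoff $H(x)$, and \emph{automation} is $u\equiv(0,1)$, with payoff $A(x)$. The last two plans generate the paths
\[
    x_t^{\HH}=1-(1-x)e^{-\rho t},
    \qquad
    x_t^{\Atech}=xe^{-\rho t}.
\]

\subsection{Catching up with a plan}

Fix the inherited share $x\in[0,1]$. For $y\in(0,1)$ with $y\neq x$, let $\tau(y)$ be the date at which the recovery or automation path passes through $y$. Define
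\begin{equation}
    g(y)=
    \begin{cases}
        S'(y)-rF_{\HH}, & y>x,\\
        S'(y)+rF_{\Atech}, & y<x,
    \end{cases}
    \qquad
    \Psi(z)=\int_x^z e^{-r\tau(y)}g(y)\,dy,\quad z\in[0,1].
    \label{eq:Psi}
\end{equation}
Thus $g$ is marginal surplus net of interest on the switching cost, and $\Psi$ adds it up, discounting each level from the earliest date at which that level can be reached.

Given a plan, we assign a \emph{target} $z_t$ to each date $t$. If $x_t>x$, start the recovery path from $x$ at date $t$, and let $z_t$ be the share at which it first meets the plan's path. That is, $z_t=x_s^{\HH}$ for the first $s$ with $x_s^{\HH}=x_{t+s}$, and $z_t=1$ if there is no such $s$. If $x_t<x$, use the automation path instead, with $z_t=0$ if the two never meet. If $x_t=x$, set $z_t=x$.

\begin{lemma}[Catching up]
\label{lem:catch}
Every plan satisfies
\begin{equation}
    J(u)\leq N(x)+\int_0^\infty e^{-rt}\,\Psi(z_t)\,dt,
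    \label{eq:bound}
\end{equation}
with equality if $u_{\Atech}\equiv0$ or $u_{\HH}\equiv0$.
\end{lemma}

\begin{proof}
By date $t$ the planner has spent at least $F_{\HH}(x_t-x)$ if $x_t\geq x$, and at least $F_{\Atech}(x-x_t)$ if $x_t\leq x$. These amounts are exact if all switches go one way. Since $\int_0^\infty e^{-rt}\mathcal K_t\,dt=\int_0^\infty re^{-rt}\int_0^t\mathcal K_s\,ds\,dt$, it follows that
\begin{equation}
    J(u)-N(x)\leq\int_0^\infty e^{-rt}\int_x^{x_t}g(y)\,dy\,dt,
    \label{eq:rental}
\end{equation}
with equality for such plans.

Next, $\dot x_t\leq\rho(1-x_t)$ implies that, for each $t$,
\begin{equation}
    e^{\rho s}\bigl(x_{t+s}-x_s^{\HH}\bigr)=(1-x)-e^{\rho s}(1-x_{t+s})
    \quad\text{is nonincreasing in }s.
    \label{eq:lead}
\end{equation}
A plan that has been caught therefore never regains the lead. Fix $y\in(x,1)$. The inequality $z_t>y$ says that the plan is ahead for all $s\leq\tau(y)$, which by~\eqref{eq:lead} is equivalent to $x_{t+\tau(y)}>y$. Taking $t=0$ in~\eqref{eq:lead} shows that the plan is never above $y$ before date $\tau(y)$. The set of dates with $x_t>y$ is thus the set of dates with $z_t>y$ shifted by $\tau(y)$, and
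\begin{equation}
    \int_0^\infty e^{-rt}\,\one\{x_t>y\}\,dt
    =e^{-r\tau(y)}\int_0^\infty e^{-rt}\,\one\{z_t>y\}\,dt.
    \label{eq:shift}
\end{equation}
Exchanging the two modes gives the same identity for $y\in(0,x)$, with $<$ in place of $>$. These level sets of $z$ are open in $[0,\infty)$, so $z$ is measurable. Multiply the first identity by $g(y)$ and the second by $-g(y)$, and integrate over $y$. As $g$ is bounded, Fubini's theorem shows that the right side of~\eqref{eq:rental} equals $\int_0^\infty e^{-rt}\Psi(z_t)\,dt$.
\end{proof}

The plan that moves at full speed toward $z$ and stops on arrival has $z_t=z$ for all $t>0$, so its payoff is $N(x)+\Psi(z)/r$. Lemma~\ref{lem:catch} bounds any plan by an average of these payoffs, with weights $re^{-rt}$. Convexity has not yet been used. Its only role is to locate the best target.

\subsection{The three policies}

\begin{proposition}[Optimal reorganization]
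\label{prop:main}
Suppose $S$ is continuously differentiable and strictly convex on $[0,1]$.
\begin{enumerate}
    \item At every inherited share $x\in[0,1]$,
    \[
        V(x)=\max\{N(x),H(x),A(x)\}.
    \]
    \item Each of the three policies that attains this maximum is optimal when started at once. If recovery or automation attains it together with inaction, that policy is also optimal after any finite wait at $x$. There are no other optimal paths. In particular, once the share moves, every opportunity is used in the same direction.
    \item There are thresholds $0\leq a\leq h\leq1$ such that the only optimal path is automation on $(0,a)$, inaction on $(a,h)$, and recovery on $(h,1)$. Any of these intervals may be empty, and each policy remains optimal on the closure of its interval.
\end{enumerate}
\end{proposition}

On each side of $x$, the slope of $\Psi$ has the sign of the increasing function $g$. The best target is therefore $0$, $x$, or $1$, which is part~1. An optimal plan that leaves $x$ must aim at an extreme, so it cannot be caught by a pursuer that starts just after it. Only movement at full speed achieves this, which leads to part~2. Part~3 follows because an optimal recovery passes through every higher interior share.

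Proposition~\ref{prop:main} contains Proposition~7 of \citet{banerjee2026}. It does not require their maintained conditions that $S$ be twice continuously differentiable and that $S(1)>S(0)$.

\subsection{Supporting the optimum}

\citet{banerjee2026} propose the wedge $s^P=S'-G$, financed within the industry: each automated firm pays $xs^P(x)$, and each augmenting firm receives $(1-x)s^P(x)$. These payments cancel in the aggregate and leave the market size unchanged. They raise a firm's flow gain from augmentation to $S'(x)$. As in their Proposition~8, suppose that firms can finance their switches and remain in operation.

\begin{proposition}[Implementation]
\label{prop:implementation}
With $\theta=0$ and the wedge $s^P$, every optimal path is an equilibrium path when firms expect it.
\end{proposition}

An individual firm faces the planner's problem with $S$ replaced by its tangent along the expected path. The tangent lies below $S$, so a deviation that benefited the firm would also benefit the planner if all firms adopted it.

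\section{Extension to resident ownership}
\label{sec:ownership}

When $\theta>0$, residents bear part of the expenditure $\mathcal K$, and local spending satisfies $M=\overline M+\mu[W+\theta(bM-W-\mathcal K)]$. The market shrinks by $\mu\theta\mathcal K/a_0$, so joint flow surplus becomes
\[
    S-\mathcal K-\frac{\mu\theta b\,\mathcal K}{a_0}=S-\frac{\mathcal K}{a_0}.
\]
The planner's problem is then that of Section~\ref{sec:planner} with each $F_j$ in equation~\eqref{eq:motion} replaced by the state-dependent cost $c_j(x_t)=F_j/a_0(x_t)$. Let $N$, $H$, and $A$ again denote the payoffs of the three policies. Say that a function $\varphi$ is \emph{single crossing} if $\varphi(y)\geq0$ implies $\varphi(y')>0$ for every $y'>y$.

\begin{proposition}[State-dependent costs]
\label{prop:ownership}
Let $S$ be continuously differentiable, and let $c_{\HH}$ and $c_{\Atech}$ be continuous and nonnegative. If $S'-rc_{\HH}$ and $S'+rc_{\Atech}$ are single crossing, all conclusions of Proposition~\ref{prop:main} hold. Under Assumption~\ref{ass:returns}, they therefore hold for every $\theta\in[0,1]$ and all $F_{\HH},F_{\Atech}\geq0$.
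\end{proposition}

Proposition~EC.4 of \citet{banerjee2026} requires these two functions to be strictly increasing and secures this by a lower bound on $S''$. That requirement fails when $\theta>0$ and $F_{\HH}$ is large. Single crossing always holds in the model because of equation~\eqref{eq:marginal}, an identity that also underlies their formula for the transfer under resident ownership.

\section{Conclusion}

The optimality of the three simple policies has two separate sources. Discounting and a fixed speed limit ensure that no plan beats moving directly to the best target. Increasing returns then place that target at the inherited workforce or at an extreme. Treating the two separately reduces the planner's problem to the maximization of one function of one variable, and shows that the form of the solution does not depend on who owns the firms.

\clearpage

\section*{E-Companion: Proofs of the Propositions}

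\begin{proof}[Proof of Proposition~\ref{prop:static}]
The function $G$ has one zero, below which firms prefer automation and above which they prefer augmentation. This gives the equilibria and their stability. Let $M_0,w_0$ and $M_1,w_1$ be the market sizes and wages at $x=0$ and $x=1$. The inequalities $G(0)<0<G(1)$ imply $w_1\geq w_0>0$ and $M_0/w_0<d\ell/\kappa<M_1/w_1$. Since profit is homogeneous of degree one in $(M,w)$,
\[
    \pi_{\HH}(M_1,w_1)>\pi_{\Atech}(M_1,w_1)
    >\frac{w_1}{w_0}\,\pi_{\Atech}(M_0,w_0)\geq\pi_{\Atech}(M_0,w_0).
\]
By Lemma~\ref{lem:surplus}, $S$ has no interior maximum. The endpoints are compared as in the original paper: $S(1)-S(0)\geq\kappa M_1+b_{\Atech}(M_1-M_0)-d\ell w_1\geq G(1)>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
On each of the intervals $(0,x)$ and $(x,1)$, the derivative $\Psi'=e^{-r\tau}g$ has at most one zero, and is negative before any such zero and positive after it. Every maximizer of the continuous function $\Psi$ therefore lies in $\{0,x,1\}$. Automation, inaction, and recovery have the constant targets $0$, $x$, and $1$ for $t>0$. Lemma~\ref{lem:catch}, which holds with equality for these three plans, gives
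\[
    J(u)\leq N(x)+\frac1r\max_{z\in[0,1]}\Psi(z)=\max\{A(x),N(x),H(x)\}
\]
for every plan $u$. This proves part~1.

For part~2, an optimal plan attains this bound, so $z_t\in\{0,x,1\}$ for almost every $t$. Suppose its path is above $x$ at some date $t'$, and let $T$ be the last earlier date with $x_T=x$. For almost every $t\in(T,t')$ we have $z_t=1$, which means $x_{t+s}>x_s^{\HH}$ for all $s\geq0$. Letting $t\downarrow T$ through such dates gives $x_{T+s}\geq x_s^{\HH}$, and~\eqref{eq:lead} gives the reverse inequality. The path thus follows recovery from $T$ onward, which requires $u=(1,0)$ almost everywhere after $T$. Symmetrically, a path that falls below $x$ follows automation. No departure from $x$ is reversed, so the path stays at $x$ until $T$. In the case of recovery its payoff is at most
\[
    (1-e^{-rT})N(x)+e^{-rT}H(x),
\]
with equality if no firm switches before $T$. This expression equals $V(x)$ exactly when $H(x)=V(x)$ and either $T=0$ or $N(x)=V(x)$. The same holds for automation, and the constant path is optimal exactly when $N(x)=V(x)$.

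For part~3, suppose recovery is optimal at $x<1$, and let $x'\in(x,1)$. Follow recovery from $x$ to $x'$ and continue with any optimal plan from $x'$. The combined plan is worth at least $H(x)$, so it is optimal, and by part~2 it never stops recovering. Recovery is therefore the only optimal path from $x'$. Likewise, if automation is optimal at $x>0$, it is the only optimal path from every $x'\in(0,x)$. Set
\[
    a=\sup\{x>0:A(x)=V(x)\},
    \qquad
    h=\inf\{x<1:H(x)=V(x)\},
\]
with $a=0$ or $h=1$ if the corresponding set is empty. Automation is uniquely optimal on $(0,a)$ and recovery on $(h,1)$, so $a\leq h$. On $(a,h)$ neither attains $V$, and part~2 leaves only inaction. Since $N$, $H$, and $A$ are continuous, optimality extends to the closure of each interval.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:implementation}]
Let $u$ be an optimal plan, with path $x_t$ and expenditure $\mathcal K_t$. Draw a firm at random and let it follow any strategy, possibly randomized and dependent on its own history. Let $\tilde x_t$ be the probability that it has a team at date $t$, so that $\tilde x_0=x$. Let $\tilde u_t$ give its probabilities of switching at an opportunity at date $t$, conditional on its current mode, with the value zero for a mode of probability zero. Opportunities arrive independently of the past, so $\tilde x_t$ and the firm's expected expenditure $\widetilde{\mathcal K}_t$ satisfy equation~\eqref{eq:motion} with the plan $\tilde u$.

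Under the wedge, the firm's flow profit is a term it cannot affect plus $S'(x_t)$ whenever it has a team. Its expected gain from the strategy, relative to following $u$, is therefore
\[
    \int_0^\infty e^{-rt}\bigl[S'(x_t)(\tilde x_t-x_t)-(\widetilde{\mathcal K}_t-\mathcal K_t)\bigr]dt
    \leq J(\tilde u)-J(u)\leq0,
\]
by convexity of $S$ and optimality of $u$. A strategy may deviate for one initial mode only, so following $u$ is a best response in each mode that has positive mass. The continuation of an optimal plan is optimal, so the same is true from every later date. When all firms follow $u$, they generate the path they expect.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ownership}]
Replace $F_j$ by $c_j(x_t)$ in the expenditure $\mathcal K_t$ and by $c_j(y)$ in the definition of $g$. Then
\[
    \int_x^{x_t}c_{\HH}(y)\,dy=\int_0^t c_{\HH}(x_s)\,\dot x_s\,ds\leq\int_0^t\mathcal K_s\,ds,
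\]
with equality if $u_{\Atech}\equiv0$. Similarly, $\int_{x_t}^x c_{\Atech}(y)\,dy\leq\int_0^t\mathcal K_s\,ds$, with equality if $u_{\HH}\equiv0$. These bounds give~\eqref{eq:rental} and its case of equality. The rest of the proof of Lemma~\ref{lem:catch} uses only that $g$ is bounded and measurable. The proof of Proposition~\ref{prop:main} uses convexity only for the sign pattern of $g$ on each side of $x$, which single crossing supplies.

In the regional economy,
\[
    S'-rc_{\HH}=\frac{a_0S'-rF_{\HH}}{a_0},
    \qquad
    S'+rc_{\Atech}=\frac{a_0S'+rF_{\Atech}}{a_0}.
\]
Both numerators are strictly increasing by Lemma~\ref{lem:surplus}, and the denominator is positive. Both functions are therefore single crossing.
\end{proof}

\end{document}
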